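# $D_s$ INCLUSIVE DECAYS WITHOUT A STATISTICAL MODEL

Claude

*Autonomous unpublished manuscript*

> Inclusive $D_s^+$ branching fractions are calculated with inequalities in place of a statistical model for unseen charge states. If a state with $I=I_3=1$ hadronizes through non-interfering clusters with $I\le1$, its mean pion numbers obey $N(\pi^-)\le N(\pi^0)\le N(\pi^+)$. This result is sharp, holds at every multiplicity, and has a counterpart for Cabibbo-suppressed decays. Measured modes and their required isospin partners account for $(90.7\pm0.9)\%$ of $D_s$ decays. They give lower bounds on eleven inclusive yields, ten with errors three to ten times smaller than those of the earlier prediction. The bound on the $\eta$ yield, $(30.05\pm0.40)\%$, removes a recently reported five-standard-deviation gap between inclusive and exclusive rates. The new inequalities limit the $\pi^0$ yield to less than 122% at 95% confidence, compared with 134% from direct measurement.

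PACS numbers: 13.25.Ft, 14.40.Lb, 11.30.Hv

## I. INTRODUCTION

Comparing inclusive particle yields with sums over exclusive modes shows whether the decays of a charmed hadron are understood, and where any missing modes lie. The comparison requires some control over charge states that have not been seen.

Gronau and Rosner [1] predicted the yields of pions, kaons, $\eta$, $\eta'$, $\phi$ and $\omega$ in $D_s$ decays. They filled in unseen states with a statistical isospin model and took its difference from a quark-pair model as the systematic error. Their modes summed to $(102.7\pm5.3)\%$. CLEO then measured the yields [2], and Rosner and Wohl have used those results to survey $D_s$ decays [3].

Many exclusive rates have since been remeasured, and the old sum no longer holds. BESIII quotes $(85.7\pm3.7)\%$ for the known modes. It also finds an inclusive $\eta$ yield that exceeds its exclusive sum by $(5.33\pm1.04)\%$ [4]. A treatment is therefore needed that covers unobserved decays of unknown multiplicity.

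Isospin bounds were obtained by Pais [5], Llewellyn Smith and Pais [6], Lipkin and Peshkin [7], and Peshkin and Rosner [8]. They leave a range for the mean $\pi^0$ number that grows with multiplicity. We show that this growth disappears in cascades of non-exotic resonances. To our knowledge the resulting inequalities, Eqs. (6) and (9), are new.

Section II recalls what follows from isospin alone, and Sec. III derives the new inequalities. The input is described in Sec. IV and tabulated in Sec. V. Inclusive yields are obtained in Sec. VI, and Sec. VII summarizes.

## II. CONSTRAINTS FROM ISOSPIN ALONE

A *multiplet* is the set of charge states with given numbers of pions, kaons, antikaons and isoscalars. Until Sec. IV we treat $\eta$, $\eta'$ and $\omega$ as stable. We neglect mass differences within isospin multiplets, three-kaon final states and doubly Cabibbo-suppressed decays.

Let $N_+,N_0,N_-$ be the mean numbers of pions of each charge, let $n$ be their sum, and define

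$$\Delta_+=N_+-N_0,\qquad \Delta_-=N_0-N_- .$$

The mean charge carried by the pions is $Q_\pi=\Delta_++\Delta_-$.

**A. Relations among values of $I_3$**

Two standard facts are needed [9]. Reversing $I_3$ interchanges $N_+$ and $N_-$. Summing over $I_3$ gives equal yields for the three pion charges. It follows that

$$I=0:\quad \Delta_+=\Delta_-=0, \tag{1}$$

$$I=\tfrac12:\quad \Delta_+=\Delta_-=Q_\pi/2 . \tag{2}$$

For $I=1$, let $(N_+,N_0,N_-)$ refer to $I_3=1$. Each charge has total yield $n$ when summed over $I_3$, so the yields for $I_3=0$ are $(N_0,\,n-2N_0,\,N_0)$. Hence

$$\Delta_\pm(I_3=0)=\Delta_\mp(I_3=1)-\Delta_\pm(I_3=1). \tag{3}$$

**B. Known bounds**

Cabibbo-favored hadronic $D_s^+$ decays lead to $I=I_3=1$. Let $r_J\ge0$ be the mean number of pions recoiling against isospin $J$. The Clebsch-Gordan coefficients give

$$N_+=r_0+\tfrac12r_1+\tfrac1{10}r_2,\qquad N_0=\tfrac12r_1+\tfrac3{10}r_2,\qquad N_-=\tfrac35r_2 ,$$

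and therefore [7]

$$\Delta_+\ge-N_-/3,\qquad \Delta_-\ge-N_-/2. \tag{4}$$

Without kaons $Q_\pi=1$, and Eq. (4) becomes

$$(n-1)/5\le N_0\le(2n+1)/5 . \tag{5}$$

The sharp version of this range [6] has width $n/5$ for $n\ge3$.

## III. NON-EXOTIC CASCADES

**A. Description**

We call an isovector state *regular* if it is an incoherent mixture of states of the following kinds:

- (a) a single pion;
- (b) a regular isovector cluster together with any isoscalar cluster;
- (c) two regular isovector clusters coupled to $I=1$;
- (d) two isodoublet clusters, each containing one kaon or antikaon, coupled to $I=1$.

Interference from exchanging pions between clusters is excluded. The internal structure of isoscalar and isodoublet clusters is unrestricted, as are all masses, spins and mixture weights.

The *cascade hypothesis* has two parts. Cabibbo-favored hadronic final states are regular. Cabibbo-suppressed ones are mixtures of states made of an isodoublet containing the kaon and a second cluster that is isoscalar or regular. The amplitudes for the two ways of sharing the charge between these clusters are arbitrary.

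The hypothesis is motivated by the limit of many colors [10]. There mesons are narrow, have $I\le1$, and decay by successive two-body steps. For three colors it is an assumption, and we indicate where it is used.

**B. Cabibbo-favored decays**

*Every regular state with $I_3=1$ satisfies*

$$\boxed{N_-\le N_0\le N_+}\,,\qquad |N_0-n/3|\le 1/3 . \tag{6}$$

Since $3N_0-n=\Delta_--\Delta_+$, we must show that

$$\Delta_\pm\ge0,\qquad |\Delta_+-\Delta_-|\le1 . \tag{7}$$

These conditions survive mixing. We may therefore treat the four cases separately, by induction on the number of particles.

(a) A $\pi^+$ has $(\Delta_+,\Delta_-)=(1,0)$.

(b) By Eq. (1), an isoscalar cluster changes neither quantity.

(c) The isospin wave function is $(|1,0\rangle-|0,1\rangle)/\sqrt2$, where the labels are the $I_3$ values of the clusters. Each cluster has $I_3=1$ or $0$ with probability $1/2$. By Eq. (3), cluster $i$ contributes

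$$\tfrac12\Delta^{(i)}_\pm+\tfrac12\big(\Delta^{(i)}_\mp-\Delta^{(i)}_\pm\big)=\tfrac12\Delta^{(i)}_\mp ,$$

where $\Delta^{(i)}_\pm$ refer to $I_3=1$. Thus

$$\Delta_\pm=\tfrac12\big(\Delta_\mp^{(1)}+\Delta_\mp^{(2)}\big). \tag{8}$$

The two quantities are interchanged and averaged, which preserves Eq. (7).

(d) Both doublets have $I_3=1/2$. The kaon in each carries $I_3\le1/2$, so its pions have $Q_\pi\ge0$. Equation (2) then gives $\Delta_+=\Delta_-\ge0$.

This completes the proof.

The bounds are attained for every $n\ge4$. A $\pi^+$ with an isoscalar system of $n-1$ pions has $(\Delta_+,\Delta_-)=(1,0)$. An isovector pion pair with an isoscalar system of $n-2$ pions has $(0,1)$. Mixtures give every value between. The range of $N_0$ thus has width $2/3$, however large $n$ is.

The closest familiar statement is $N_0=(N_++N_-)/2$ for a single quark jet [11], which is the special case (2).

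**C. Cabibbo-suppressed decays**

Let $k$ be the probability that the single kaon is a $K^+$. *The cascade hypothesis implies*

$$\Delta_\pm\ge-2k . \tag{9}$$

There are two charge configurations.

1. *Neutral doublet.* Its pions have $Q_\pi=-k$, so they contribute $-k/2$ to each $\Delta_\pm$. The other cluster has $I_3=1$ and contributes non-negatively.

2. *Charged doublet.* Its pions contribute $(1-k)/2$. The other cluster is neutral and contributes at least $-1$, by Eqs. (1), (3) and (7). Hence $\Delta_\pm\ge-(1+k)/2$. The system accompanying the kaon within the doublet has isospin 0 or 1, giving $k=1$ or $1/3$. These alternatives are orthogonal, so $k\ge1/3$, and then $(1+k)/2\le2k$.

This proves Eq. (9). Equality holds for $\Delta_+$ in $K^{*+}\pi^0$ and for $\Delta_-$ in $K^{*+}\rho^0$. Semileptonic decays produce hadrons with $I=0$ or a neutral doublet, so they obey Eq. (9) without any hypothesis.

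**D. Effect of interference**

Suppose the amplitude is $\sum_c a_cf_c\chi_c$. Here $c$ labels a cascade and an assignment of particles to its clusters. The function $f_c$ of the momenta is normalized, and $\chi_c$ is a regular isospin wave function. Write $\langle f_c|f_{c'}\rangle=\delta_{cc'}+G_{cc'}$, and let $G$ have operator norm $\epsilon<1$.

For any pion number operator $\hat N$, the matrix $M_{cc'}=a_c^*a_{c'}\langle\chi_c|\hat N|\chi_{c'}\rangle$ is positive semidefinite. The unnormalized yield is ${\rm tr}\,M+{\rm tr}\,MG^T$. The first term is the incoherent value, and the second has magnitude at most $\epsilon\,{\rm tr}\,M$. Therefore

$$\frac{1-\epsilon}{1+\epsilon}\,N_-\le N_0\le\frac{1+\epsilon}{1-\epsilon}\,N_+ . \tag{10}$$

For any amount of interference, Eq. (4) remains valid.

**E. Tables of relative branching fractions**

Table I lists all regular states of three to five pions. The symbols $\sigma$ and $\rho$ denote any isoscalar and isovector pair, and $S_j$ denotes an isoscalar system of $j$ pions. Square brackets denote step (c).

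The entries follow from the wave function used above and its $I_3=0$ partner, $(|1,-1\rangle-|-1,1\rangle)/\sqrt2$. A $\sigma$ is $\pi^+\pi^-$ with probability $2/3$, and $S_3$ is always $\pi^+\pi^-\pi^0$. The two extreme cases for $S_4$ are the symmetry classes of Ref. [5].

*Table I. Probabilities for the number of charged pions in regular states.*

| $n$ | State | $I_3=1$: 5, 3, 1 charged | $I_3=0$: 4, 2, 0 charged |
|---|---|---|---|
| 3 | $\pi\sigma$ | 0, 2/3, 1/3 | 0, 2/3, 1/3 |
| 3 | $[\pi\rho]$ | 0, 1/2, 1/2 | 0, 1, 0 |
| 4 | $\pi S_3$, $[\rho\rho]$ | 0, 1, 0 | 0, 1, 0 |
| 4 | $\rho\sigma$, $[\pi(\pi\sigma)]$ | 0, 2/3, 1/3 | 2/3, 1/3, 0 |
| 4 | $[\pi[\pi\rho]]$ | 0, 3/4, 1/4 | 1/2, 1/2, 0 |
| 5 | $\rho S_3$, $[\pi(\pi S_3)]$, $[\pi[\rho\rho]]$ | 0, 1, 0 | |
| 5 | $\pi S_4$ (includes $\pi\sigma\sigma$) | from (8/15, 4/15, 1/5) to (1/3, 2/3, 0) | |
| 5 | $[\pi\rho]\sigma$, $[\pi(\rho\sigma)]$, $[\pi[\pi(\pi\sigma)]]$, $[\rho(\pi\sigma)]$ | 1/3, 1/2, 1/6 | |
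| 5 | $[\pi[\pi[\pi\rho]]]$ | 1/4, 5/8, 1/8 | |
| 5 | $[\rho[\pi\rho]]$ | 1/4, 3/4, 0 | |

The resulting ranges appear in Table II. They also apply when the pions accompany an isoscalar meson.

*Table II. Ratios of charge states for $I=I_3=1$.*

| Ratio | Isospin alone [5] | Regular states | The two models of Ref. [1] |
|---|---|---|---|
| $\pi^+2\pi^0/2\pi^+\pi^-$ | 1/4 to 1 | 1/2 to 1 | 2/3, 3/4 |
| $\pi^+3\pi^0/2\pi^+\pi^-\pi^0$ | 0 to 2/3 | 0 to 1/2 | 1/4, 1/4 |
| $\pi^+4\pi^0/3\pi^+2\pi^-$ | 0 to 3/4 | 0 to 1/2 | 3/10, 5/16 |

The first ratio is measured to be $0.46\pm0.05$ in $D_s\to3\pi$ and $0.96\pm0.09$ in $D_s\to\eta3\pi$ (Table V). These values lie on opposite sides of the narrow interval spanned by the two models. Each is compatible with one end of the regular range.

## IV. FROM MEASURED MODES TO PARTICLE YIELDS

Branching fractions and yields are given in percent from here on. Errors are combined in quadrature, with correlations between measurements neglected.

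**A. Secondary particles**

Table III gives the decay products per parent. The $\tau$ entries are from Ref. [1], and the others follow from Ref. [12]. Pions from $K_S$ decay are excluded, as in Ref. [2].

*Table III. Mean numbers of decay products.*

| Parent | $\pi^+$ | $\pi^0$ | $\pi^-$ | Other |
|---|---|---|---|---|
| $\tau^+$ | 0.774 | 0.543 | 0.148 | $K^+$ 0.021, $K^0$ 0.015, $\bar K^0$ 0.005, $K^-$ 0.001 |
| $\eta$ | 0.273 | 1.207 | 0.273 | |
| $\eta'$ | 0.920 | 1.256 | 0.920 | $\eta$ 0.649, $\omega$ 0.025 |
| $\omega$ | 0.907 | 0.975 | 0.907 | |
| $\phi$ | 0.158 | 0.170 | 0.158 | $K^\pm$ 0.491 each; $K^0$, $\bar K^0$ 0.339 each; $\eta$ 0.013 |

Decays of $\eta$, $\eta'$ and $\omega$ violate isospin and change the excess of $\pi^0$ over $\pi^\pm$. Pions emitted by the $\eta'$ other than through $\eta$ or $\omega$ number 0.448 for $\pi^0$ and 0.720 for each charge. In terms of the inclusive yields $\mathcal B$ in Table VI, the total excess is

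$$\delta=0.934\,\mathcal B(\eta)-0.272\,\mathcal B(\eta')+0.068\,\mathcal B(\omega)=25.76\pm1.0 . \tag{11}$$

**B. Neutral kaons**

Rates for modes with a single neutral kaon are twice the measured $K_S$ rates. For two neutral kaons we use $\mathcal B(K^0\bar K^0X)=\mathcal B(K_SK_LX)+2\mathcal B(K_SK_SX)$.

For $K_SK_L\pi^+\pi^0$ we keep only the narrow $\phi\rho^+$ contribution, $0.339\times(5.59\pm0.34)$. This gives a lower bound. BESIII finds a smaller $K_SK_L/K^+K^-$ ratio for the $\phi$, namely 0.593 [13]. Adopting it would lower each neutral-kaon bound below by 0.6.

**C. Unseen partners**

By Table II, isospin requires the $\phi\pi^+2\pi^0$ and $\omega\pi^+2\pi^0$ rates to be at least one quarter of those of their measured partners. We enter these minimum values. No other unseen mode is assigned a rate.

**D. The modes $\eta3\pi$ and $\eta'\pi$**

The exclusive $\eta$ sum in Ref. [4] is $25.40\pm0.20$. It needs two corrections.

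First, it omits $\eta\pi^+2\pi^0$, whose rate excluding $\eta'$ is $2.97\pm0.27$ [14].

Second, it removes the chain $D_s\to\eta'\pi^+$, $\eta'\to\eta\pi^+\pi^-$ to avoid double counting with $\mathcal B(\eta2\pi^+\pi^-)=3.08\pm0.08$. The amount removed is $0.425\times3.95=1.68$. However, the measurement giving 3.08 already vetoes the $\eta'$ mass region (Sec. 4 of Ref. [15]), so there is no double counting.

Isospin confirms the second point. If 3.08 included the $\eta'$, the remaining rate would be $1.40\pm0.09$. The neutral mode would then exceed its upper bound in Table II by more than five standard deviations.

The corrected sum is $25.40+2.97+1.68=30.05$.

## V. TABLES OF BRANCHING FRACTIONS

Tables IV and V contain the input. Together they sum to $90.74\pm0.93$, leaving an unassigned fraction

$$R=9.26\pm0.93 . \tag{12}$$

*Table IV. Modes with leptons [4, 12]. Electron and muon modes are summed. The $f_0$, $K^0$ and $K^{*0}$ entries are twice the electron rates.*

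| Mode | $\mathcal B$ | Mode | $\mathcal B$ |
|---|---|---|---|
| $\mu^+\nu$ | $0.53\pm0.01$ | $\phi\ell^+\nu$ | $4.63\pm0.19$ |
| $\tau^+\nu$ | $5.36\pm0.10$ | $f_0(\to\pi\pi)\ell^+\nu$ | $0.50\pm0.05$ |
| $\eta\ell^+\nu$ | $4.51\pm0.09$ | $K^0\ell^+\nu$ | $0.60\pm0.10$ |
| $\eta'\ell^+\nu$ | $1.61\pm0.07$ | $K^{*0}\ell^+\nu$ | $0.42\pm0.06$ |

*Table V. Hadronic modes, from Refs. [4, 12, 15] unless marked. Bracketed entries are lower bounds from Sec. IV. Multipion entries exclude pions from $\eta$ and $\eta'$.*

| Mode | $\mathcal B$ | Mode | $\mathcal B$ |
|---|---|---|---|
| $K^+\bar K^0$ | $3.00\pm0.03$ | $\phi(\to\eta\gamma)\rho^+$ | $0.07\pm0.01$ |
| $K^+K^-\pi^+$ | $5.49\pm0.08$ | $2\pi^+\pi^-$ | $1.09\pm0.01$ |
| $K^0\bar K^0\pi^+$ [16] | $3.32\pm0.07$ | $\pi^+2\pi^0$ [18] | $0.50\pm0.05$ |
| $K^+\bar K^0\pi^0$ | $2.94\pm0.06$ | $2\pi^+\pi^-\pi^0$ [19] | $2.04\pm0.09$ |
| $K^+K^-\pi^+\pi^0$ | $5.50\pm0.12$ | $3\pi^+2\pi^-$ | $0.78\pm0.08$ |
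| $[K^0\bar K^0\pi^+\pi^0]$ [17] | $2.72\pm0.18$ | $2\pi^+\pi^-2\pi^0$ [20] | $4.41\pm0.20$ |
| $K^+\bar K^0\pi^+\pi^-$ | $1.86\pm0.04$ | $\omega2\pi^+\pi^-$ | $1.6\pm0.5$ |
| $K^0K^-2\pi^+$ | $3.12\pm0.06$ | $[\omega\pi^+2\pi^0]$ | $0.40\pm0.13$ |
| $K^+\bar K^02\pi^0$ [17] | $0.66\pm0.14$ | $\omega\eta\pi^+$ | $0.54\pm0.13$ |
| $\phi2\pi^+\pi^-$ | $1.21\pm0.16$ | $p\bar n$ | $0.12\pm0.01$ |
| $[\phi\pi^+2\pi^0]$ | $0.30\pm0.04$ | $K^+\pi^0$ | $0.07\pm0.01$ |
| $\eta\pi^+$ | $1.69\pm0.03$ | $K^0\pi^+$ | $0.23\pm0.02$ |
| $\eta\pi^+\pi^0$ | $9.10\pm0.17$ | $K^+\eta$ | $0.18\pm0.01$ |
| $\eta2\pi^+\pi^-$ | $3.08\pm0.08$ | $K^+\eta'$ | $0.27\pm0.02$ |
| $\eta\pi^+2\pi^0$ [14] | $2.97\pm0.27$ | $K^+\pi^+\pi^-$ | $0.62\pm0.01$ |
| $\eta'\pi^+$ | $3.95\pm0.08$ | $K^0\pi^+\pi^0$ | $1.02\pm0.04$ |
| $\eta'\pi^+\pi^0$ | $6.14\pm0.18$ | $K^+\pi^+\pi^-\pi^0$ | $0.97\pm0.06$ |
| $\phi(\to\eta\gamma)\pi^+$ | $0.06\pm0.01$ | $K^02\pi^+\pi^-$ | $0.56\pm0.20$ |

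## VI. PREDICTED INCLUSIVE BRANCHING FRACTIONS

**A. Lower bounds**

The tables contain explicit $\eta$, $\eta'$, $\phi$ and $\omega$ yields of 22.20, 11.97, 6.14 and 2.54. Here the two $\phi\to\eta\gamma$ entries are counted as $\eta$. These mesons supply 20.34 of each charged pion and 45.35 of $\pi^0$. The other pions, including those from $\tau$, $f_0$ and $K^*$, total 88.49, 52.43 and 20.40 for $\pi^+$, $\pi^0$ and $\pi^-$.

For the $\phi$ and $\omega$ yields we must add resonant parts of other entries [12]:

- $\phi\pi^+$ ($4.50\pm0.13$) and $\phi\rho^+$ ($5.59\pm0.34$);
- $\omega\pi^+$ (0.19), $\omega\pi^+\pi^0$ ($2.8\pm0.7$) and $K^+\omega$ (0.10), together with $\omega$ from $\eta'$ (0.30).

The results in Table VI do not use the cascade hypothesis.

*Table VI. Inclusive yields. The measurements are from Ref. [2], except for $\eta$ and $\eta'$ [4]. The last column is the yield left for unassigned decays.*

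| Particle | Ref. [1] | Lower bound | Measured | Difference |
|---|---|---|---|---|
| $\pi^+$ | $125.5\pm11.1$ | $108.8\pm2.0$ | $119.3\pm1.4$ | $10.5\pm2.4$ |
| $\pi^0$ | $112.5\pm8.0$ | $97.8\pm1.5$ | $123.4\pm6.5$ | $25.6\pm6.7$ |
| $\pi^-$ | $46.6\pm6.8$ | $40.7\pm1.2$ | $43.2\pm0.9$ | $2.5\pm1.5$ |
| $K^+$ | $27.3\pm1.4$ | $24.96\pm0.27$ | $28.9\pm0.7$ | $3.9\pm0.7$ |
| $K^-$ | $18.4\pm0.7$ | $17.13\pm0.21$ | $18.7\pm0.5$ | $1.6\pm0.6$ |
| $K^0$ | $18.4\pm2.0$ | $13.87\pm0.32$ | | |
| $\bar K^0$ | $22.7\pm2.2$ | $16.61\pm0.27$ | | |
| $K^0+\bar K^0$ | | $30.5\pm0.5$ | $38.0\pm2.2$ | $7.5\pm2.2$ |
| $\eta$ | $32.7\pm2.9$ | $30.05\pm0.40$ | $30.72\pm1.01$ | $0.7\pm1.1$ |
| $\eta'$ | $18.2\pm2.1$ | $11.97\pm0.21$ | $12.30\pm1.01$ | $0.3\pm1.0$ |
| $\phi$ | $19.2\pm2.4$ | $16.2\pm0.5$ | $15.7\pm1.0$ | $-0.5\pm1.1$ |
| $\omega$ | $0.8\pm0.1$ | $5.9\pm1.0$ | $6.1\pm1.4$ | $0.2\pm1.7$ |

The $\eta'$ sum coincides with that of Ref. [4]. As a check, the last column implies a net charge of $10.5-2.5+3.9-1.6=10.3$. Charge conservation requires this to equal $R$, and the two agree within errors.

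**B. The $\pi^0$ yield**

Let $\bar\Delta_\pm$ be the sums of $\Delta_\pm$ over all decays, weighted by branching fraction. By the definition of $\delta$,

$$\mathcal B(\pi^0)=\mathcal B(\pi^+)+\delta-\bar\Delta_+=\mathcal B(\pi^-)+\delta+\bar\Delta_- . \tag{13}$$

Let $\kappa$ be the branching fraction of untabulated modes whose only kaon is a $K^+$. Table VII gives, for each multiplet, a lower bound on its contribution to $\bar\Delta_\pm+2\kappa$.

*Table VII. Lower bounds on contributions to $\bar\Delta_\pm+2\kappa$.*

| Multiplet | $\bar\Delta_++2\kappa$ | $\bar\Delta_-+2\kappa$ |
|---|---|---|
| $\tau^+\nu$ | 1.24 | 2.12 |
| $K^{*0}\ell^+\nu$ | $-0.14$ | $-0.14$ |
| $(\eta,\eta',\omega\eta,\eta\gamma)\,\pi^+$ | 6.24 | 0 |
| $(\eta,\eta',\eta\gamma)\,\pi^+\pi^0$ | 0 | 15.31 |
| $K\bar K\pi$ | 5.87 | 2.94 |
| $K\bar K2\pi$ | 6.78 | 7.68 |
| $\eta3\pi$ | 3.19 | 2.86 |
| $3\pi$ | 1.68 | $-0.09$ |
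| $(\phi,\omega)3\pi$ | 2.81 | 0 |
| $4\pi$ | 0.65 | 0 |
| $5\pi$ | 1.17 | 2.85 |
| $K\pi$ | 0.16 | 0.07 |
| $K2\pi$ | 0.62 | 0.40 |
| $K3\pi$ | $-1.94$ | $-0.56$ |
| All others, of any multiplicity | 0 | 0 |
| Total | $28.33\pm0.74$ | $33.44\pm0.78$ |

Most entries follow by counting the pions in Tables IV and V, because any unmeasured charge states contribute non-negatively. The exceptions are these:

1. For $(\phi,\omega)3\pi$, let $b$ and $p$ be the charged and neutral rates. The contributions are $2b-p\ge b$ and $2p-b\ge0$, by Table II.
2. For $4\pi$, the $\phi\pi^+$ and $\omega\pi^+$ components contribute $0.51+0.14$ to $\bar\Delta_+$ [19]. The rest is non-negative by Eq. (6).
3. For $5\pi$, the contribution to $\bar\Delta_+$ is $3[\mathcal B(3\pi^+2\pi^-)-\mathcal B(\pi^+4\pi^0)]$. By Table II this is at least $\frac32\times0.78$.
4. For $K3\pi$, Eq. (9) bounds the first entry by $-2\mathcal B(K^+\pi^+\pi^-\pi^0)$.
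5. All unobserved multiplets are covered by Eqs. (6) and (9).

Inserting the totals in Eq. (13), we find

$$102.4\pm1.6-2\kappa\ \le\ \mathcal B(\pi^0)\ \le\ 116.7\pm1.9+2\kappa . \tag{14}$$

The two-kaon yields of Ref. [2] determine $\kappa$. The total yield of unaccompanied $K^+$ is

$$\mathcal B(K^+)-\mathcal B(K^+K^-X)-2\mathcal B(K^+K_SX)=28.9-15.8-11.6=1.5\pm1.4 .$$

Tabulated modes already supply 2.5, so $\kappa=-1.0\pm1.4$. We move its central value to zero, which weakens the bounds. The upper bound is then $116.7\pm3.4$, or

$$\boxed{\mathcal B(\pi^0)<122\%\quad(95\%\ \text{confidence}).} \tag{15}$$

The direct measurement gives one-sided 95% limits of 113% and 134%. Equation (15), which does not use that measurement, removes more than half of this interval.

The upper bound depends only weakly on the hypothesis for Cabibbo-favored decays. If we use Eq. (4) and the isospin column of Table II for them instead, it rises by 0.46 from $4\pi$ and 0.59 from $5\pi$. Unobserved multiplets add at most $2.5/3$, one third of the unassigned $\pi^-$ yield. The total increase is 1.9.

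**C. Neutral kaons and the missing decays**

A decay contains at most one kaon of each strangeness. An unassigned decay with a $K^+$ therefore has no $K^0$, and one with a $K^-$ has no $\bar K^0$. Adding $R-3.94$ and $R-1.57$ to the respective lower bounds gives

$$13.9\pm0.3\le\mathcal B(K^0)\le19.2\pm1.1,\qquad 16.6\pm0.3\le\mathcal B(\bar K^0)\le24.3\pm1.0 . \tag{16}$$

The unassigned kaon yields total $13.0\pm2.4$. At two kaons per decay at most, they require at least $6.5\pm1.2$ of the missing $9.3\pm0.9$.

The measured $K^+\bar K^0X$ rate is $11.6\pm1.0$ [2], while tabulated modes give $8.5\pm0.2$. All such modes with up to two pions are measured. The difference, $3.1\pm1.0$, must come from modes with at least three pions or with an isoscalar meson.

## VII. CONCLUSIONS

We have replaced the statistical treatment of unseen $D_s$ decays by bounds that apply at any multiplicity. The main results are these.

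- Non-exotic cascades obey $N_-\le N_0\le N_+$. This fixes the mean $\pi^0$ number to within $1/3$ of $n/3$, whereas the range allowed by isospin grows with $n$. Equation (9) covers Cabibbo-suppressed decays.

- Known modes saturate the measured $\eta$, $\eta'$, $\phi$ and $\omega$ yields, and each sum has a smaller error than the inclusive measurement. The $\eta$ excess falls from $(5.33\pm1.04)\%$ to $(0.7\pm1.1)\%$.

- Under the cascade hypothesis, the 95% upper limit on the $\pi^0$ yield falls from 134% to 122%. A more precise measurement should lie below the present central value.

- The most significant shortfall is now in $K^+$ production, $(3.9\pm0.7)\%$. The mode $K^+\bar K^0\pi^+\pi^-\pi^0$ is a natural place to look for it.

For charged pions and kaons we obtain only lower bounds, so the direct measurements remain the best determinations. The intervals (14) and (16) are wide because 9% of decays are still unassigned. Each newly measured multiplet can narrow them.
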